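# Local Minima in Direct Policy Search for $\mathcal H_\infty$ Output-Feedback Control: A Sharp Rank Threshold and the Size of the Degenerate Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zheng proved that a Clarke stationary point of the full-order $\mathcal H_\infty$ cost is globally optimal if it is non-degenerate, meaning that it has a bounded-real certificate whose off-diagonal block has full rank $n$. They conjectured that almost every stabilizing controller is non-degenerate. We show that for local minima, rank $n-1$ suffices and rank $n-2$ does not. For plants with one control input or one measurement, a local minimum is global whenever its closed-loop gain is not constant in frequency. In contrast with LQG control, spurious local minima do exist: at minimal controllers, at arbitrarily high controller order, and for an open set of plants. Finally, we settle the conjecture. It is false as stated, but almost every stabilizing controller is non-degenerate or globally optimal.

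## I. Introduction

Policy search optimizes a control cost directly over the parameters of the controller. Although the resulting problems are nonconvex, their stationary points are globally optimal for LQR [2] and for state-feedback $\mathcal H_\infty$ control [3]. For LQG control, minimal stationary points are globally optimal [4], and Zheng and Tang recently proved that the full-order cost has no spurious local minimum at all [5].

Less is known for output-feedback $\mathcal H_\infty$ control. Building on the convex liftings of [6], Tang and Zheng [1] established global optimality of *non-degenerate* Clarke stationary points. Zheng, Pai and Tang [7] placed this result in a general framework, and Soleymani and Jaillet [8] made it quantitative. All these guarantees require non-degeneracy. This is a real restriction: in the numerical example of [1], every global minimizer is degenerate (Remark 1). To our knowledge, it has remained open whether degenerate local minima can be suboptimal, and whether degenerate controllers form a null set as conjectured in [1].

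This paper answers both questions. Theorem 1 extends the optimality guarantee to several classes of degenerate controllers. Theorem 2 shows that its rank condition is sharp, and that the $\mathcal H_\infty$ analogues of the two LQG results above are false. Theorem 3 resolves the conjecture.

As in [1], we move along a segment in convex variables, but we use the eliminated inequalities of [9], [10], which remain valid at degenerate points. Lifting the segment through a square root is familiar from low-rank semidefinite programming [11], [12]. Flatness and winding numbers are classical tools in $\mathcal H_\infty$ optimization [13], and local best approximants have been studied in complex rational approximation [14].

Section II sets up the problem and Section III states the results. Section IV contains the technical proofs, Section V the counterexamples, and Section VI concludes.

*Notations.* We write $(a,b)$ for a stacked column vector, $|\cdot|$ for the Euclidean norm, and $M^*$ for the conjugate transpose.

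## II. Preliminaries and Problem Formulation

### A. Formulation of $\mathcal H_\infty$ control

Consider the plant
$$\dot x=Ax+B_1w+B_2u,\qquad z=C_1x+D_{11}w+D_{12}u,\qquad y=C_2x+D_{21}w, \tag{1}$$
with $x\in\mathbb R^n$, $u\in\mathbb R^{n_u}$, $y\in\mathbb R^{n_y}$ and $n\ge1$.

**Assumption 1.** The pairs $(A,B_1)$, $(A,B_2)$ are controllable, and the pairs $(C_1,A)$, $(C_2,A)$ are observable.

Theorem 1 does not need this assumption. The plant is in *standard form* if $D_{11}=0$, $D_{12}^{\mathsf T}C_1=0$, $B_1D_{21}^{\mathsf T}=0$, $D_{12}^{\mathsf T}D_{12}\succ0$ and $D_{21}D_{21}^{\mathsf T}\succ0$, as in the LQG setting of [5].

A controller of order $q$ is given by
$$(u,\dot\xi)=\mathsf K\,(y,\xi),\qquad \mathsf K=\begin{bmatrix}D_K&C_K\\B_K&A_K\end{bmatrix},\qquad \xi\in\mathbb R^q,$$
and $\mathbf K(s)$ is its transfer function. The closed loop has state $\chi=(x,\xi)$, matrices $(A_{\rm cl},B_{\rm cl},C_{\rm cl},D_{\rm cl})$ and transfer function $T_{\mathsf K}$. On the set $\mathcal C_q$ where $A_{\rm cl}$ is Hurwitz, put
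$$\sigma_{\mathsf K}(\omega)=\sigma_{\max}(T_{\mathsf K}(j\omega)),\qquad J(\mathsf K)=\max_{\omega\in[0,\infty]}\sigma_{\mathsf K}(\omega).$$
Let $J^\star$ be the infimum of $J$ over all orders. It equals the infimum over $\mathcal C_q$ for each $q\ge n$ [9]. We call $\mathsf K$ *globally optimal* if $J(\mathsf K)=J^\star$, and a local minimum *spurious* otherwise. We call $\mathsf K$ *flat* if $\sigma_{\mathsf K}$ is constant. Transposing the plant and the controller preserves $J$; we refer to this as duality.

### B. Problem statement: degenerate controllers

Define
$$\mathscr N(\mathsf K,P,\gamma)=\begin{bmatrix}A_{\rm cl}^{\mathsf T}P+PA_{\rm cl}&PB_{\rm cl}&C_{\rm cl}^{\mathsf T}\\B_{\rm cl}^{\mathsf T}P&-\gamma I&D_{\rm cl}^{\mathsf T}\\C_{\rm cl}&D_{\rm cl}&-\gamma I\end{bmatrix}.$$
For $\gamma>0$, the inequality $\mathscr N\preceq0$ says that $2\chi^{\mathsf T}P\dot\chi+\gamma^{-1}|z|^2-\gamma|w|^2\le0$ along the closed loop. We use the bounded real lemma in two forms [15], [1, Lemma 4]:

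- Some $P\succ0$ gives $\mathscr N\prec0$ if and only if the system is stable with norm less than $\gamma$.
- A stable minimal system with norm at most $\gamma$ admits $P\succ0$ with $\mathscr N\preceq0$.

A *certificate* of $\mathsf K\in\mathcal C_q$ is a matrix $P\succ0$ with $\mathscr N(\mathsf K,P,J(\mathsf K))\preceq0$. Its off-diagonal block is $P_{12}\in\mathbb R^{n\times q}$. Following [1], $\mathsf K\in\mathcal C_n$ is *non-degenerate* if it has a certificate with $P_{12}$ invertible, and *degenerate* otherwise. We ask which degenerate local minima are global, and how large the degenerate set is.

### C. Peaks and the Clarke subdifferential

The cost $J$ is locally Lipschitz and subdifferentially regular [1, Proposition 1]. Hence local minima are Clarke stationary, and a Clarke stationary point has no negative directional derivative.

Let $\gamma=J(\mathsf K)>0$. A *peak* is a frequency $\omega\in[0,\infty]$ with unit vectors $w,z$ such that $T_{\mathsf K}(j\omega)w=\gamma z$. Then also $T_{\mathsf K}(j\omega)^*z=\gamma w$. We take $w,z$ real if $\omega\in\{0,\infty\}$. The signals of the peak are
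$$\chi=(x,\xi)=(j\omega I-A_{\rm cl})^{-1}B_{\rm cl}w,\qquad \zeta=(\lambda,p)=(j\omega I-A_{\rm cl})^{-*}C_{\rm cl}^{\mathsf T}z,$$
both zero at $\omega=\infty$, together with $\dot\chi=A_{\rm cl}\chi+B_{\rm cl}w$, $\dot\zeta=-A_{\rm cl}^{\mathsf T}\zeta-C_{\rm cl}^{\mathsf T}z$, and
$$y=C_2x+D_{21}w,\quad \eta=B_2^{\mathsf T}\lambda+D_{12}^{\mathsf T}z,\quad \mathbf y=(y,\xi),\quad \boldsymbol\eta=(\eta,p). \tag{2}$$
For finite $\omega$,
$$[B_K\ \ A_K]\,\mathbf y=j\omega\xi,\qquad [C_K^{\mathsf T}\ \ A_K^{\mathsf T}]\,\boldsymbol\eta=-j\omega p. \tag{3}$$

**Lemma 1.**

1. $\partial J(\mathsf K)$ is the convex hull of the matrices $\operatorname{Re}(\boldsymbol\eta\mathbf y^*)$ over all peaks.
2. Every certificate satisfies $P\chi=\zeta$ and $P\dot\chi=\dot\zeta$ at every peak.
3. If some peak has $\mathbf y=0$ or $\boldsymbol\eta=0$, then $\mathsf K$ is globally optimal.

*Proof.* The gradient of $\mathsf K\mapsto\operatorname{Re}z^*T_{\mathsf K}(j\omega)w$ is $\operatorname{Re}(\boldsymbol\eta\mathbf y^*)$, so part 1 is the subdifferential formula for a maximum of smooth functions [16], [17].

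For $v=(\chi,w,z)$ we have $v^*\mathscr Nv=0$, hence $\mathscr Nv=0$. The first block row gives part 2.

If $\mathbf y=0$, then $u=0$ and $y=0$, so every stabilizing controller maps $w$ to $\gamma z$ at this frequency. The case $\boldsymbol\eta=0$ is dual. ∎

## III. Main Results

### A. Existence of certificates

A peak at $\omega_0$ is *regular* if $\omega_0$ is the only peak frequency, the top singular value there is simple, and $\sigma_{\mathsf K}$ has nonzero second derivative at $\omega_0$. At $\omega_0=\infty$ we differentiate in $1/\omega$. The following lemma is proved in the Appendix.

**Lemma 2.** Let $\mathsf K\in\mathcal C_q$ with $J(\mathsf K)>0$.

1. If the closed loop is minimal, or if $\mathsf K$ is not flat, then $\mathsf K$ has a certificate.
2. Suppose the closed loop is minimal and has a regular peak. Let $\mathcal X$ be the span of the real and imaginary parts of $\chi$ and $\dot\chi$ at this peak. Then there is a certificate $P$ such that $P+\Pi$ is a certificate for every small symmetric $\Pi$ vanishing on $\mathcal X$.

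### B. Main technical results

**Theorem 1.** Let $q\ge n$. A controller $\mathsf K\in\mathcal C_q$ is globally optimal in each of the following cases.

1. It is Clarke stationary and has a certificate with $\operatorname{rank}P_{12}=n$.
2. It is a local minimum and has a certificate with $\operatorname{rank}P_{12}\ge n-1$.
3. $\min(n_u,n_y)=1$, and $\mathsf K$ is minimal, Clarke stationary, and has a certificate.
4. $\min(n_u,n_y)=1$, and $\mathsf K$ is a local minimum that is not flat.

Case 1 with $q=n$ is the main theorem of [1]. Cases 2–4 are new. A nonzero strictly proper closed loop is never flat, so case 4 has the following consequence.

**Corollary 1.** If $\min(n_u,n_y)=1$, $D_{11}=0$, and $D_{12}=0$ or $D_{21}=0$, then $J$ has no spurious local minimum on $\mathcal C_q$ for any $q\ge n$.

**Theorem 2.** Among plants in standard form satisfying Assumption 1, the following exist.

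1. A plant with $n=2$ and $n_u=n_y=1$ that has a spurious local minimum in $\mathcal C_q$ for every $q\ge2$. Also, for every $n\ge2$, a plant with a spurious local minimum in $\mathcal C_n$ that has a certificate with $\operatorname{rank}P_{12}=n-2$.
2. A plant with $n=n_u=n_y=2$ that has, for every $q\ge2$, a spurious local minimum in $\mathcal C_q$ at which both the controller and the closed loop are minimal.
3. For every $q\ge2$, a plant with $n=2$, $n_u=1$, $n_y=2$ such that all plants with nearby coefficient matrices have a spurious local minimum in $\mathcal C_q$.

Thus, in Theorem 1, the rank in case 2 cannot be lowered, case 3 fails with two inputs and two measurements, and flat controllers must be excluded in case 4.

**Theorem 3.** Under Assumption 1, the controllers in $\mathcal C_n$ that are degenerate and not globally optimal form a set of Lebesgue measure zero. On the other hand, for some plant in standard form satisfying Assumption 1, the degenerate controllers contain a nonempty open set.

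In particular, the conjecture of [1] holds for every plant whose set of global minimizers has empty interior.

**Remark 1.** The example in [1] is $\dot x=-x+w_1+u$, $z=(x,u)$, $y=x+w_2$. Here the two forms (6) below are negative semidefinite exactly when $t^2-2\gamma t+1-\gamma^2\le0$ for $t=Y$ and $t=X$, respectively. Moreover $XY\ge1$, with equality only if $P_{12}=0$. These conditions force $\gamma\ge\sqrt3-1$, and they force $X=Y=1$ at $\gamma=\sqrt3-1$. The gain $u=(1-\sqrt3)y$, padded with a decoupled stable state, attains this value with $P=I$. So every global minimizer is degenerate and case 1 applies to no controller, whereas case 2 covers this one.

### C. Proof of Theorem 1

Let $\mathsf K$ have a certificate $P$, and put $\gamma=J(\mathsf K)$. After a change of controller coordinates we may assume $P_{22}=I$. Write $E=P_{21}$.

For a real vector $v=(x,\xi,w,z)$, set $\dot\chi=A_{\rm cl}\chi+B_{\rm cl}w$ and $(\lambda,p)=P\chi$. Using (2), define the linear maps $Rv=\mathbf y$ and $L_Pv=\boldsymbol\eta$. Let
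$$\mathcal V=\ker\mathscr N(\mathsf K,P,\gamma),\qquad \mathcal V_R=\mathcal V\cap\ker R,\qquad \mathcal V_L=\mathcal V\cap\ker L_P.$$
The next three propositions are proved in Section IV.

**Proposition 1.** Suppose $\gamma>J^\star$. There are symmetric matrices $\Delta_R,\Delta_L$ with
$$x^{\mathsf T}\Delta_R\dot x<0\ \text{ on }\mathcal V_R\setminus\{0\},\qquad x^{\mathsf T}\Delta_L\dot x<0\ \text{ on }\mathcal V_L\setminus\{0\}. \tag{4}$$
On $\mathcal V_R\cap\mathcal V_L$ we have $x,\dot x\in\ker E$. If some pair satisfying (4) defines the same quadratic form on $\ker E$, then $\mathsf K$ is not Clarke stationary.

**Proposition 2.** If $q\ge n$, $\gamma>J^\star$ and $\mathcal V_R\cap\mathcal V_L=\{0\}$, then $\mathsf K$ is not a local minimum.

**Proposition 3.** Let $n_u=1$ and $J(\mathsf K)>J^\star$.

1. If $\mathsf K$ is observable and Clarke stationary, then every certificate has $\ker P_{12}=\{0\}$.
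2. If $\mathsf K$ is a local minimum and not flat, then some local minimum in $\mathcal C_q$ with the same transfer function has a certificate with $\ker P_{12}=\{0\}$.

Suppose now that $J(\mathsf K)>J^\star$. In case 1 we have $\ker E=\{0\}$, so Proposition 1 contradicts stationarity.

In case 2 we may assume that $\ker E$ is spanned by one vector $e\neq0$. By Proposition 2 there is a nonzero $v\in\mathcal V_R\cap\mathcal V_L$. Its vectors $x$ and $\dot x$ are multiples of $e$. By (4), the numbers $e^{\mathsf T}\Delta_Re$ and $e^{\mathsf T}\Delta_Le$ are nonzero and have the same sign. Multiplying $\Delta_L$ by a positive constant makes them equal, and Proposition 1 again contradicts stationarity.

In cases 3 and 4, duality lets us assume $n_u=1$. Proposition 3 gives $\operatorname{rank}P_{12}=q\ge n$, and case 1 applies. ∎

## IV. Technical Proofs

### A. Elimination of the controller

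For every $\mathsf K$ and $P\succ0$, direct expansion gives
$$\tfrac12v^{\mathsf T}\mathscr N(\mathsf K,P,\gamma)v=h(x,\lambda,w,z)+(L_Pv)^{\mathsf T}\mathsf K\,Rv, \tag{5}$$
where
$$h(x,\lambda,w,z)=\lambda^{\mathsf T}(Ax+B_1w)+z^{\mathsf T}(C_1x+D_{11}w)-\tfrac\gamma2(|w|^2+|z|^2).$$
Put $Y=P_{11}$ and $X=(P^{-1})_{11}$, so that $Y\succeq X^{-1}$. The restrictions of (5) to $\ker R$ and $\ker L_P$ are, respectively,
$$h(x,Yx,w,z)\ \text{ on }\{C_2x+D_{21}w=0\},\qquad h(X\lambda,\lambda,w,z)\ \text{ on }\{B_2^{\mathsf T}\lambda+D_{12}^{\mathsf T}z=0\}. \tag{6}$$
These forms are affine in $Y$ and $X$ and do not involve the controller [9], [10]. If $\gamma>J^\star$, apply the strict bounded real lemma to a better controller. This gives $X',Y'\succ0$ with $Y'\succeq X'^{-1}$ that make both forms negative definite.

We also need the projection lemma of [9], [10] with a bound on the gain.

**Lemma 3.** Let $N$ be a symmetric $m\times m$ matrix. If $v^{\mathsf T}Nv<2\delta|Lv||Rv|$ for all $v\ne0$, then some $V$ with $\|V\|_F\le\sqrt m\,\delta$ satisfies $N+L^{\mathsf T}VR+R^{\mathsf T}V^{\mathsf T}L\prec0$. The hypothesis holds for large $\delta$ if $N$ is negative definite on $\ker L$ and on $\ker R$.

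*Proof.* If no such $V$ exists, the minimax theorem gives a nonzero $Z\succeq0$ with $\operatorname{tr}(NZ)\ge2\sqrt m\,\delta\|LZR^{\mathsf T}\|_F$. Rotating the columns of $Z^{1/2}$, write $Z=\sum_{i=1}^mv_iv_i^{\mathsf T}$ with the vectors $Rv_i$ pairwise orthogonal. Then $\sqrt m\|LZR^{\mathsf T}\|_F\ge\sum_i|Lv_i||Rv_i|$, which contradicts the hypothesis. The last assertion follows by compactness. ∎

### B. Proof of Proposition 1

Let $S=X^{-1}=Y-E^{\mathsf T}E$. On $\mathcal V_R$ we have $\xi=\dot\xi=0$ and $\dot x=Ax+B_1w$. For nonzero $v\in\mathcal V_R$,
$$0>h(x,Y'x,w,z)-h(x,Yx,w,z)=x^{\mathsf T}(Y'-Y)\dot x.$$

On $\mathcal V_L$ we have $\xi=-Ex$ and $\lambda=Sx$. The first block row of $\mathscr Nv=0$ reads $P\dot\chi=-(A^{\mathsf T}\lambda+C_1^{\mathsf T}z,\,0)$. Hence $\dot\xi=-E\dot x$ and $S\dot x=-(A^{\mathsf T}\lambda+C_1^{\mathsf T}z)$. For nonzero $v\in\mathcal V_L$,
$$0>h(X'\lambda,\lambda,w,z)-h(X\lambda,\lambda,w,z)=x^{\mathsf T}S(X-X')S\dot x.$$
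This proves (4). The same relations give $Ex=E\dot x=0$ on $\mathcal V_R\cap\mathcal V_L$.

Suppose $\Delta_R$ and $\Delta_L$ agree as forms on $\ker E$. Then $\Delta_R-\Delta_L=E^{\mathsf T}F+F^{\mathsf T}E$ for some $F$. Put
$$\Pi=\begin{bmatrix}\Delta_R&F^{\mathsf T}\\F&0\end{bmatrix}.$$
The form $\chi^{\mathsf T}\Pi\dot\chi$ equals $x^{\mathsf T}\Delta_R\dot x$ on $\mathcal V_R$ and $x^{\mathsf T}\Delta_L\dot x$ on $\mathcal V_L$. By Lemma 3, applied on $\mathcal V$, there is a $V$ for which $\chi^{\mathsf T}\Pi\dot\chi+(L_Pv)^{\mathsf T}VRv$ is negative definite on $\mathcal V$.

For small $\epsilon>0$, the derivative at $t=0$ of $\mathscr N(\mathsf K+tV,P+t\Pi,\gamma-\epsilon t)$ is therefore negative definite on $\mathcal V$. So this matrix is negative definite for small $t>0$, and $J(\mathsf K+tV)<\gamma-\epsilon t$. ∎

### C. Proof of Proposition 2

Let $(X_t,Y_t)=(1-t)(X,Y)+t(X',Y')$. Convexity of the matrix inverse gives $Y_t\succeq X_t^{-1}$. Since $q\ge n$, we can write $E=U(Y-X^{-1})^{1/2}$ with $U^{\mathsf T}U=I_n$. Define
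$$E_t=U(Y_t-X_t^{-1})^{1/2},\qquad P_t=\begin{bmatrix}Y_t&E_t^{\mathsf T}\\E_t&I\end{bmatrix}.$$
Then $P_t\succ0$, $(P_t^{-1})_{11}=X_t$, and $P_t\to P$ as $t\downarrow0$. Write $N_t=\mathscr N(\mathsf K,P_t,\gamma)$ and $L_t=L_{P_t}$. By (6), $N_t$ is negative definite on $\ker R$ and on $\ker L_t$ for $t\in(0,1]$.

Fix $\delta>0$. We claim that for small $t>0$,
$$v^{\mathsf T}N_tv<2\delta|L_tv||Rv|\quad\text{for all }v\neq0. \tag{7}$$
Otherwise there are unit vectors $v_t\to v$ violating (7) along a sequence $t\downarrow0$. In the limit, $0\ge v^{\mathsf T}N_0v\ge2\delta|L_0v||Rv|$. Thus $v\in\mathcal V$, and by hypothesis exactly one of $L_0v$ and $Rv$ vanishes.

Suppose $L_0v=0$. Decompose $v_t=a_t+b_t$ with $a_t\in\ker L_t$ and $b_t\perp\ker L_t$. The maps $L_t$ have constant rank because $P_t$ is invertible. Hence $|b_t|=O(|L_tv_t|)$ and $a_t\to v$. Since $N_t(a_t+v_t)\to2N_0v=0$,
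$$v_t^{\mathsf T}N_tv_t=a_t^{\mathsf T}N_ta_t+b_t^{\mathsf T}N_t(a_t+v_t)<o(1)\,|L_tv_t|.$$
As $|Rv_t|\to|Rv|>0$, the vector $v_t$ satisfies (7) after all. The case $Rv=0$ is the same with $R$ and $L_t$ exchanged.

Lemma 3 and (5) now give $V$ with $\|V\|_F=O(\delta)$ and $\mathscr N(\mathsf K+V,P_t,\gamma)\prec0$. Thus $J(\mathsf K+V)<\gamma$, and $\delta$ was arbitrary. ∎

### D. Proof of Proposition 3

By Lemma 1, every peak has $\mathbf y\ne0$ and $\boldsymbol\eta\ne0$. Split $\xi=(\xi_o,\xi_u)$ into observable and unobservable parts, with $\dim\xi_o=r$. The unobservable block of $A_K$ is Hurwitz, so (3) gives $p_u=0$. By (3) and observability,
$$(\eta,p_o)=\phi\,\bigl(f_0(j\omega),\dots,f_r(j\omega)\bigr)$$
for a scalar $\phi\neq0$ depending on the peak. Here $f_0,\dots,f_r$ is a fixed basis of the real polynomials of degree at most $r$, and $f_1,\dots,f_r$ have degree less than $r$. The value of $f$ at $\omega=\infty$ means its coefficient of $s^r$. The top singular value is simple at each peak frequency, since otherwise some peak would have $\phi=0$.

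Suppose $\mathsf K$ is Clarke stationary. Then there are peaks at distinct frequencies $\omega_i$ and weights $\mu_i>0$ with
$$\sum_i\mu_i\operatorname{Re}(\boldsymbol\eta_i\mathbf y_i^*)=0. \tag{8}$$
Count the points $\pm j\omega_i$, taking $0$ and $\infty$ once each. If there were at most $r+1$ of them, polynomial interpolation in (8) would give $\phi_i\mathbf y_i^*=0$. So at least $r+1$ of them are finite.

Let $P$ be a certificate, let $P_{12}c=0$, and put $\ell=P_{22}c$. Lemma 1 gives $c^{\mathsf T}p_i=\ell^{\mathsf T}\xi_i$. The $(2,2)$ block of (8) then gives $\sum_i\mu_i|c^{\mathsf T}p_i|^2=0$. A nonzero polynomial of degree less than $r$ cannot have $r+1$ zeros, so
$$c_o=0,\qquad \ell^{\mathsf T}\xi_i=0\ \text{ for all }i. \tag{9}$$
This proves part 1.

For part 2, there are finitely many peak frequencies, because $\det(\gamma^2I-T_{\mathsf K}^*T_{\mathsf K})$ is a nonzero rational function of $\omega$. Fix one peak at each. For a nonempty set $\Omega$ of finite peak frequencies, let $\mathcal F_\Omega$ be the real vector space of complex functions on $\Omega$ that are real at $0$. The components of $\xi$ belong to $\mathcal F_\Omega$.

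We perturb only the rows of $[B_K\ A_K]$ that generate $\dot\xi_u$. This leaves $\mathbf K(s)$, $y$, $\xi_o$ and $\boldsymbol\eta$ unchanged, and small perturbations are again local minima. For generic rows, we claim that each $\Omega$ satisfies one of the following:

- (a) the components of $\xi$ span $\mathcal F_\Omega$;
- (b) the components of $\xi_u$ are linearly independent modulo those of $\xi_o$.

This is a maximal-rank condition on a rational matrix function of the rows, so one example for each $\Omega$ suffices. Since $\mathbf y\ne0$ implies $(y,\xi_o)\ne0$, some real $b$ has $b^{\mathsf T}(y,\xi_o)\ne0$ at all peaks. The functions $b^{\mathsf T}(y,\xi_o)/(j\omega+a)$ with $a>0$ span $\mathcal F_\Omega$. Choosing the components of $\xi_u$ among them, one at a time, gives the example.

The perturbed controller satisfies (8) and has a certificate by Lemma 2. Let $\Omega$ consist of the finite $\omega_i$. Alternative (a) and (8) would force $\boldsymbol\eta_i=0$ on $\Omega$. So (b) holds, and (9) gives $\ell_u=0$. Then $c^{\mathsf T}P_{22}c=\ell^{\mathsf T}c=0$, so $c=0$. ∎

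### E. Proof of the first assertion of Theorem 3

We use standard facts about semialgebraic sets [18]. Such a set has measure zero if its interior is empty, and a semialgebraic function is analytic on an open dense set. So suppose that a nonempty open set $\mathcal O\subset\mathcal C_n$ consists of degenerate controllers with $J>J^\star$. We shrink $\mathcal O$ whenever convenient.

The closed loop is minimal for generic $\mathsf K$. Indeed, $G_{21}=C_2(sI-A)^{-1}B_1+D_{21}$ is not identically zero. Take $C_K=0$, $D_K=0$, and $A_K$ diagonal with distinct entries $a_i$ outside the spectrum of $A$. If the $i$th row of $B_KG_{21}(a_i)$ is nonzero for each $i$, the Hautus test gives controllability. Observability is dual, and both properties are Zariski open.

We may thus assume on $\mathcal O$ that the closed loop is minimal, $A_K$ has no imaginary eigenvalue, and $J$ is analytic with gradient $\Gamma$. By Lemma 1 and (3), every peak has $y\ne0$, $\eta\ne0$ and $\operatorname{Re}(\boldsymbol\eta\mathbf y^*)=\Gamma$. At a finite peak, with $\Phi=p\xi^*$, equation (3) yields
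$$\Gamma_{22}=\operatorname{Re}\Phi,\qquad \Gamma_{21}B_K^{\mathsf T}+\Gamma_{22}A_K^{\mathsf T}=C_K^{\mathsf T}\Gamma_{12}+A_K^{\mathsf T}\Gamma_{22}=\omega\operatorname{Im}\Phi, \tag{10}$$
$$[C_K^{\mathsf T}\ \ A_K^{\mathsf T}]\,\Gamma\,[B_K\ \ A_K]^{\mathsf T}=-\omega^2\,\Gamma_{22}. \tag{11}$$

For a complex matrix $M$, let $(A_M,B_M,C_M,D_M)$ be the closed-loop matrices under $u=My$. Put
$$T(\omega,M)=C_M(j\omega I-A_M)^{-1}B_M+D_M,\qquad \sigma(\omega,M)=\sigma_{\max}(T(\omega,M)).$$
Then $T_{\mathsf K}(j\omega)=T(\omega,\mathbf K(j\omega))$. We may assume that one of three cases holds throughout $\mathcal O$: **(A)** $\infty$ is a peak frequency; **(B)** $0$ is a peak frequency; **(C)** neither is.

**Step 1: the peak can be taken regular.**

*Case (A).* Here $J$ depends only on $D_K$, and $\Gamma=\operatorname{diag}(\eta y^{\mathsf T},0)$. Shrink $\mathcal O$ so that $B_Ky\ne0$ and $C_K^{\mathsf T}\eta\ne0$. Then (11) excludes finite peaks.

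All peaks have the same matrix $\eta y^{\mathsf T}$, so their vectors $y$ are parallel. A multiple top singular value would therefore produce a peak with $y=0$. Finally, the coefficient of $\omega^{-2}$ in $\sigma_{\mathsf K}$ is affine in $A_K$, with nonzero linear part $-\eta^{\mathsf T}C_KA_KB_Ky$. So it is nonzero on a smaller open set.

*Case (B).* Use as coordinates the realization $(A_K^{-1},A_K^{-1}B_K,-C_KA_K^{-1},\mathbf K(0))$ of $\mathbf K(1/s)$. This exchanges $0$ and $\infty$, and the preceding argument applies. It also gives $\xi=-A_K^{-1}B_Ky\ne0$.

*Case (C).* We first show that $\Gamma_{22}\not\equiv0$. Otherwise $J$, and hence $\Gamma$, is locally independent of $A_K$. With $\Theta=\Gamma_{21}B_K^{\mathsf T}=C_K^{\mathsf T}\Gamma_{12}$, equation (11) reads
$$C_K^{\mathsf T}\Gamma_{11}B_K^{\mathsf T}+A_K^{\mathsf T}\Theta+\Theta A_K^{\mathsf T}=0.$$
Replacing $A_K$ by $A_K+\epsilon I$ gives $\Theta=0$, so $\Phi=0$ by (10). By duality we may assume that every $\mathsf K\in\mathcal O$ has a peak with $\xi=0$.

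Then $\Gamma_{12}=0$, so $J$ is locally independent of $C_K$. Since $\xi=0$, the same $(\omega,w,z)$ remains a peak as $C_K$ varies. Differentiate $z^*T_{\mathsf K}(j\omega)=\gamma w^*$ in $C_K$. As $\eta\ne0$, the whole transfer matrix from $w$ to $\xi$ vanishes at $j\omega$.

Consequently, with $M=D_K$, the range of $B_M$ lies in that of $j\omega I-A_M$. For generic $D_K$ the pair $(A_M,B_M)$ is controllable, so $j\omega I-A_M$ is invertible. We obtain
$$B_K\,G(\omega)=0,\qquad G(\omega):=C_2(j\omega I-A_M)^{-1}B_M+D_{21}\ne0.$$
If $n\ge2$, then for fixed $D_K$ the matrices $B_K$ satisfying this for some $\omega$ form a set of dimension at most $n(n_y-1)+1<nn_y$. If $n=1$, the imaginary part gives $B_KC_2B_M=0$, which also fails generically. Both conclusions contradict the openness of $\mathcal O$.

So we may assume $\Gamma_{22}\ne0$. Then (11) determines the peak frequency $\omega(\mathsf K)$ as an analytic function, and (10) determines $\Phi\ne0$. All peaks therefore have parallel nonzero vectors $\xi$, and the top singular value is simple.

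If $\partial_\omega^2\sigma_{\mathsf K}$ vanished at the peak, differentiating $\partial_\omega\sigma_{\mathsf K}(\omega(\mathsf K))=0$ in $\mathsf K$ would give $\partial_\omega\nabla_{\mathsf K}\sigma_{\mathsf K}=0$ there. But $\nabla_{\mathsf K}\sigma_{\mathsf K}(\omega)$ satisfies (11) at all nearby frequencies. Differentiating (11) in $\omega$ would give $\omega\Gamma_{22}=0$, a contradiction.

**Step 2: what degeneracy forces.** Among the certificates $P+\Pi$ of Lemma 2, with $\Pi$ in a small open ball, choose one whose off-diagonal block has maximal rank. Call it $P$. By degeneracy there are nonzero $c,e$ with $P_{12}c=0$ and $P_{21}e=0$.

If some $\ell\perp\mathcal X$ were orthogonal to neither $(e,0)$ nor $(0,c)$, adding $\epsilon\ell\ell^{\mathsf T}$ would raise the rank. Hence
$$(e,0)\in\mathcal X\quad\text{or}\quad(0,c)\in\mathcal X. \tag{12}$$
Note that $P(e,0)=(P_{11}e,0)$ and $P(0,c)=(0,P_{22}c)$.

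**Step 3: a singular value independent of frequency.** Fix $\mathsf K_0\in\mathcal O$ with peak frequency $\omega_0$, and let $M_0=\mathbf K_0(j\omega_0)$. We show that there is an interval $\mathcal I$ with the following property:

> $(\ast)$ For all $\omega\in\mathcal I$ and all $M$ near $M_0$, the number $\sigma(\omega_0,M)$ is a singular value of $T(\omega,M)$.

Here $M$ is real in cases (A) and (B), and complex in case (C).

In cases (A) and (B), $\mathcal X$ is the line spanned by $\dot\chi$ or $\chi$, and its controller component is nonzero. So (12) and Lemma 1 give $x=\dot x=\lambda=\dot\lambda=0$. With $M=\mathbf K(j\omega_0)$, this means $B_Mw=0$ and $C_M^{\mathsf T}z=0$. Thus $w,z$ are singular vectors of $T(\omega,M)$ at every frequency, with the same singular value. Since $M$ ranges over an open set, $(\ast)$ holds on any compact interval avoiding the poles of $T(\cdot,M_0)$.

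In case (C), (12) and Lemma 1 show that, after a common phase rotation, either $\xi,p$ or $x,\lambda$ are both purely imaginary. Since $\lambda^*x+p^*\xi=\chi^*P\chi$ is real, we get
$$\operatorname{Im}\lambda^*x=0\quad\text{at the peak of every }\mathsf K\in\mathcal O. \tag{13}$$

Now take any $(\omega,M)$ near $(\omega_0,M_0)$. Choose top singular vectors $w,z$ of $T(\omega,M)$ continuously. Put $x=(j\omega I-A_M)^{-1}B_Mw$ and $\lambda=(j\omega I-A_M)^{-*}C_M^*z$, and define $y,\eta$ by (2). We solve
$$2j\omega\,p^{\mathsf T}\xi=(M^*\eta)^{\mathsf T}y-\eta^{\mathsf T}My,\qquad \operatorname{Im}p^*\xi=-\operatorname{Im}\lambda^*x \tag{14}$$
for $(\xi,p)$ near the peak signals of $\mathsf K_0$, which solve (14) at $(\omega_0,M_0)$.

This is possible because $(\xi,p)\mapsto(p^{\mathsf T}\xi,\operatorname{Im}p^*\xi)$ is a submersion there. Otherwise some nonzero $(a,r)\in\mathbb C\times\mathbb R$ would satisfy $ap=jr\bar p$ and $a\xi=-jr\bar\xi$. These equations imply $\Gamma_{22}=\operatorname{Re}(p\xi^*)=0$, which we have excluded.

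Next consider the equations
$$\mathsf K\mathbf y=(My,\ j\omega\xi),\qquad \mathsf K^{\mathsf T}\boldsymbol\eta=(M^*\eta,\ -j\omega p)$$
for a real matrix $\mathsf K$. At $\mathsf K_0$ we have $\xi,p\ne0$, so by (3) the real and imaginary parts of $\mathbf y$ are independent, as are those of $\boldsymbol\eta$. The equations therefore have a solution near $\mathsf K_0$, provided they give the same values to $\boldsymbol\eta^*\mathsf K\mathbf y$ and to $\boldsymbol\eta^{\mathsf T}\mathsf K\mathbf y$. The first condition is automatic, and the second is the first equation in (14).

For this $\mathsf K$, the vectors $w,z$ are singular vectors of $T_{\mathsf K}(j\omega)$, and by continuity they are the top ones. By (14), $\partial_\omega\sigma_{\mathsf K}=\operatorname{Im}(\lambda^*x+p^*\xi)=0$. Regularity of the peak then forces $\omega=\omega(\mathsf K)$. So (13) gives $\partial_\omega\sigma(\omega,M)=\operatorname{Im}\lambda^*x=0$ near $(\omega_0,M_0)$, which proves $(\ast)$.

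**Step 4: contradiction.** Write $T=T(\omega,M_0)$ and $\gamma_0=\sigma(\omega_0,M_0)$. Let $T_{zu},T_{yw},T_{yu}$ be the other transfer matrices of the loop with gain $M_0$. Choose $b,c$ with $b^*y=\eta^*c=1$ at the peak of $\mathsf K_0$, real in cases (A) and (B). Put $\alpha=T_{zu}c$, $\beta=b^*T_{yw}$ and $g=b^*T_{yu}c$. Then
$$T(\omega,M_0+tcb^*)=T+\frac{\alpha\beta}{1/t-g}.$$
Suppose $\gamma>0$ is not a singular value of $T$. The determinant formula for a rank-two update of $\left[\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right]$ shows that $\gamma$ is a singular value of the matrix above if and only if
$$|1/t-g(\omega)-k(\omega,\gamma)|^2=\rho(\omega,\gamma), \tag{15}$$
where
$$k=\beta T^*(\gamma^2I-TT^*)^{-1}\alpha,\qquad \rho=\gamma^2\,\alpha^*(\gamma^2I-TT^*)^{-1}\alpha\cdot\beta(\gamma^2I-T^*T)^{-1}\beta^*.$$
For $\gamma>\gamma_0$ define the real-analytic function
$$f(\gamma)=g(\omega_0)+k(\omega_0,\gamma)+\sqrt{\rho(\omega_0,\gamma)}.$$
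It is real-valued in cases (A) and (B). Our normalization of $b,c$ gives $\operatorname{Re}f\to+\infty$ as $\gamma\downarrow\gamma_0$. So for $\gamma$ slightly above $\gamma_0$, the number $t=1/f(\gamma)$ is small and $\gamma=\sigma(\omega_0,M_0+tcb^*)$.

By $(\ast)$, equation (15) holds with $1/t=f(\gamma)$ for these $\gamma$ and each $\omega\in\mathcal I$. By analytic continuation it holds for all large $\gamma$. As $\gamma\to\infty$, both $k$ and $\rho$ tend to zero, so $g(\omega)=g(\omega_0)$.

The admissible vectors $b$ and $c$ span their spaces. Hence $T_{yu}=C_2(j\omega I-A_{M_0})^{-1}B_2$ is constant on $\mathcal I$, and therefore zero. This contradicts the minimality of $(A,B_2,C_2)$. ∎

## V. Counterexamples

### A. Proof of Theorem 2

**Lemma 4.** Let $q\ge1$ and $\alpha\ge16q$. Let $f\ne0$ be a real polynomial of degree at most $2q+4$ that is divisible by $(s+1)^3(s-7)(s-\alpha)^q$. Then $\operatorname{Re}f(j\omega)$ takes both signs.

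*Proof.* Otherwise we may assume $\operatorname{Re}f(j\omega)\ge0$. For $\epsilon>0$, the polynomial $f_\epsilon=f+\epsilon(1-s^2)^{q+2}$ has degree $2q+4$, and its argument on the imaginary axis stays in $(-\pi/2,\pi/2)$. So it has $q+2$ roots in each open half-plane.

As $\epsilon\to0$, three roots tend to $-1$, one to $7$, and $q$ to $\alpha$. Only one further root lies in the right half-plane. As $\omega$ runs over $[-4,4]$, the argument of $f_\epsilon(j\omega)$ therefore increases by at least
$$6\arctan4-2\arctan\tfrac47-2q\arctan\tfrac4\alpha-\pi-o(1)\ \ge\ 3.27-o(1).$$
This exceeds $\pi$, a contradiction. ∎

Consider the plant
$$\dot x=\begin{bmatrix}-8&3\\-3&-2\end{bmatrix}x+2w_1+\begin{bmatrix}2\\0\end{bmatrix}u,\qquad z=(4x_1,u),\qquad y=2x_1+w_2, \tag{16}$$
with $w_1\in\mathbb R^2$ and $w_2\in\mathbb R$. The gain $u=-y$ is stabilizing and gives
$$\tfrac{d}{dt}|x|^2+|z|^2-|w|^2=-|w_1-2x|^2.$$
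So this gain has cost $1$ and certificate $I$, and its peaks are the solutions with $w_1=2x$. At every frequency these form a one-dimensional space. With $s=j\omega$ and $\lambda=x$, they are
$$x=(4-2s,\ 6)\,\phi,\qquad y=(s+1)^2\phi,\qquad \eta=-(s+7)(s-1)\phi,$$
where normalization gives $|\phi|^{-2}=\kappa(\omega):=\omega^4+66\omega^2+257$.

The top singular value is thus simple and equal to $1$ on all of $[0,\infty]$. Adding $\Delta(s)$ to the gain changes it, to first order, by
$$\operatorname{Re}(\bar\eta\,\Delta\,y)=\operatorname{Re}\bigl[(7-s)(s+1)^3\Delta(s)\bigr]/\kappa. \tag{17}$$
For $\Delta=(s+7)(s-1)/(s+1)^2$ this equals $-|\eta|^2$, which is negative on $[0,\infty]$. Hence some controller of order two has cost below $1$.

**Part 1.** Let $a_0=(s+\alpha)^q$ with $\alpha\geq16q$. Write controllers of order $q$ as $-1+\nu/a$, where $a=\det(sI-A_K)$ and $\deg\nu\le q$. Apply Lemma 4 to $f=(7-s)(s+1)^3\nu(s)a_0(-s)$. It shows that for $\Delta=\nu/a_0\ne0$, expression (17) is positive at some frequency.

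The top singular value is smooth in $(\omega,a,\nu)$ near $[0,\infty]\times\{(a_0,0)\}$, and equals $1$ when $\nu=0$. Compactness of the unit sphere in $\nu$ gives $c_0>0$ such that
$$J\ge1+c_0|\nu|\qquad\text{for all }(a,\nu)\text{ near }(a_0,0). \tag{18}$$
Therefore $D_K=-1$, $B_K=0$, $C_K=0$, $A_K=-\alpha I_q$ is a spurious local minimum for $q\ge2$. It has the certificate $P=I$, for which $P_{12}=0$.

For $n>2$, take $\alpha=16(2n-2)$. Append to (16) a decoupled plant in standard form satisfying Assumption 1, with $n-2$ states, all poles at $-\alpha$, and open-loop cost below $1$. Use the controller $D_K=\operatorname{diag}(-1,0)$, $B_K=0$, $C_K=0$, $A_K=-\alpha I_n$.

When its own disturbances are zero, the appended plant together with any nearby controller acts on (16) as a controller of order $2n-2$ covered by (18). So we again have a spurious local minimum. It has a certificate $\operatorname{diag}(I_2,P')$, where $P'$ satisfies the strict inequality for the appended and controller states. A small perturbation of $P'$ gives $\operatorname{rank}P_{12}=n-2$.

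**Part 2.** Add to (16) an input $u'$, a disturbance $w'$, a performance output $z'=u'$ and a measurement $y'=w'$. Take a minimal realization of
$$\operatorname{diag}\bigl(-1,\ \tfrac12\alpha^q/(s+\alpha)^q\bigr).$$
It has order $q$, cost $1$, and a minimal closed loop. For any nearby controller, the closed-loop block from $w$ to $z$ is the closed loop of (16) with the $(1,1)$ entry of that controller. By (18), its norm is at least $1$. Since $J^\star<1$, the local minimum is spurious.

**Part 3.** Add to (16) a measurement $y'=c^{\mathsf T}x+w'$, with a new disturbance $w'$. At the peaks above, $y'=\theta(s)\phi$, where $c$ can be chosen to make $\theta$ any real polynomial of degree at most one.

Take the controller $D_K=[-1\ \ 0]$, $C_K=0$, $B_K=[b\ \ 0]$, where $(A_K,b)$ is controllable and $\det(sI-A_K)=a_0$. Variations of $(D_K,C_K)$ correspond bijectively to perturbations $[\nu/a_0\ \ \delta]$ of the transfer function. Their first-order effect on the top singular value is
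$$\ell_{\nu,\delta}=\operatorname{Re}\Bigl[(7-s)(s+1)\bigl((s+1)^2\nu/a_0+\delta\theta\bigr)\Bigr]\big/\kappa.$$
These functions lie in the finite-dimensional space
$$\mathcal W=\bigl\{r(\omega^2)/(\kappa|a_0(j\omega)|^2):\ \deg r\le q+2\bigr\}.$$
By Lemma 4, the subspace $\{\ell_{\nu,0}\}$ meets the cone of nonnegative functions only at zero. So some linear functional $\mu$ on $\mathcal W$ vanishes on this subspace and is positive on all nonzero nonnegative functions. Choose $\theta\ne0$ with $\mu(\ell_{0,1})=0$, which is one linear condition on two coefficients. Then every nonzero function $\ell_{\nu,\delta}$ takes both signs.

Moreover, $\ell_{\nu,\delta}\equiv0$ only if $(\nu,\delta)=0$. To see this, put $m=(s+1)^2\nu+\delta\theta a_0$. If $\ell_{\nu,\delta}\equiv0$, the polynomial $(7-s)(s+1)a_0(-s)m(s)$ is odd. By symmetry of its roots, $m$ is a constant multiple of $(s+7)(s-1)a_0$. The polynomial is then also even, so $m=0$. Hence $a_0$ divides $\nu$, and $\deg\theta\le1$ forces $\nu=0$ and $\delta=0$.

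Now perturb the plant. For a static gain $D\in\mathbb R^{1\times2}$, the expression
$$|\det(j\omega I-A_D)|^2\,\det\bigl(\gamma^2I-T(\omega,D)^*T(\omega,D)\bigr)$$
is a polynomial of degree at most two in $\omega^2$, being the determinant of the Hamiltonian system pencil. It vanishes identically at the original plant with $D=[-1\ \ 0]$ and $\gamma=1$.

Its differential in $(D,\gamma)$ is a positive function times $d\gamma-\ell_{a_0\,dD_1,\,dD_2}$. This differential is injective, since $\ell_{\nu,\delta}$ takes both signs whenever $(\nu,\delta)\neq0$. The implicit function theorem, applied to the three coefficients, gives every nearby plant a gain $D$ whose top singular value is a constant $\gamma$ near $1$.

For $C_K=0$ and $D_K=D$, the top singular value equals $\gamma$ whatever $(A_K,B_K)$ is. The compactness argument behind (18) is uniform in the plant and in $(A_K,B_K)$. It gives, locally,
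$$J\ge\gamma+c_0\,\|[D_K-D\ \ \ C_K]\|_F.$$
So the controller is a local minimum. The better controller found after (17) still has cost below $\gamma$, by continuity. ∎

### B. Proof of the second assertion of Theorem 3

Consider
$$\dot x=\begin{bmatrix}-1&1\\-1&-2\end{bmatrix}x+\begin{bmatrix}1\\1\end{bmatrix}w_1+\begin{bmatrix}0\\1\end{bmatrix}u,\qquad z=(x_1-x_2,\ u),\qquad y=x_2+w_2.$$
This plant is stable, is in standard form, and satisfies Assumption 1. Along its trajectories,
$$\tfrac d{dt}|x|^2+|z|^2-|w|^2=-2x_2^2+2x_2u+u^2-w_2^2-(w_1-x_1-x_2)^2\le2u^2-\tfrac12y^2.$$
All controllers near $D_K=0$, $B_K=0$, $C_K=0$, $A_K=-I_2$ are stabilizing and have $\|\mathbf K\|_\infty\le\frac12$. Hence they have $J\le1$.

For each of them, $\omega=0$ with $w=z=(1,0)$ is a peak with $\gamma=1$. Its signals are $x=\lambda=(1,0)$ and $\xi=p=0$. By Lemma 1, every certificate satisfies $P_{21}(1,0)=0$. This whole open set is therefore degenerate. ∎

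## VI. Conclusions

The rank condition of [1] can be lowered by exactly one for local minima. Below that threshold, full-order $\mathcal H_\infty$ policy search has spurious local minima, which neither additional controller states nor small changes of the plant need remove. Degenerate controllers can fill an open set, but almost all of them are then globally optimal.

We have not characterized all spurious local minima. In particular, we leave open whether case 4 of Theorem 1 extends to plants with several inputs and several measurements, and whether minimal spurious local minima can persist on an open set of plants.

## Appendix: Proof of Lemma 2

Let $\gamma=J(\mathsf K)$.

**Part 1.** The minimal case is the bounded real lemma. Suppose $\mathsf K$ is not flat. Then $\det(\gamma^2I-T_{\mathsf K}^*T_{\mathsf K})$ is a nonzero rational function of $\omega$, bounded by a multiple of $\gamma-\sigma_{\mathsf K}$. So there is a nonzero stable proper scalar filter $\varphi$, with all finite zeros on the imaginary axis, such that $|\varphi(j\omega)|\le\gamma-\sigma_{\mathsf K}(\omega)$.

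Inject $\epsilon\varphi(s)w'$ into $\dot\chi$ and add the output $z'=\epsilon\varphi(s)\chi$, realizing both filters minimally. The new transfer matrix differs from $\operatorname{diag}(T_{\mathsf K},0)$ by $O(\epsilon|\varphi|)$, so its norm is at most $\gamma$ for small $\epsilon$. The realization is minimal, because the determinant of the block $\epsilon^2\varphi^2(sI-A_{\rm cl})^{-1}$ has as many poles as there are states.

The bounded real lemma gives a positive definite storage function for the enlarged system. Set $w'$ and the input-filter state to zero, and minimize over the output-filter state. The resulting form $\chi^{\mathsf T}P\chi$ is positive definite and satisfies the dissipation inequality for the original loop.

**Part 2.** Let $\Pi_0$ be the orthogonal projector onto $\mathcal X^\perp$. Consider the responses $\chi,\dot\chi$ to a unit input $w$ at frequency $\omega$, as smooth functions on the compactified frequency axis times the unit sphere.

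The vectors $\Pi_0\chi$ and $\Pi_0\dot\chi$ vanish at the peaks and their conjugates. By regularity, $\gamma^2-|T_{\mathsf K}(j\omega)w|^2$ is bounded below by a positive multiple of the squared distance to that set. So adding the outputs $\epsilon\Pi_0\chi$ and $\epsilon\Pi_0\dot\chi$ keeps the norm equal to $\gamma$ for small $\epsilon>0$.

The enlarged system is minimal, so some $P\succ0$ satisfies
$$2\chi^{\mathsf T}P\dot\chi+\gamma^{-1}|z|^2-\gamma|w|^2\le-\epsilon^2\gamma^{-1}\bigl(|\Pi_0\chi|^2+|\Pi_0\dot\chi|^2\bigr).$$
If $\Pi$ is symmetric and vanishes on $\mathcal X$, then $\chi^{\mathsf T}\Pi\dot\chi=(\Pi_0\chi)^{\mathsf T}\Pi(\Pi_0\dot\chi)$. For small $\Pi$, the right-hand side absorbs this term. ∎
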